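\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Cap}{{\rm Cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\qcr}{{\sf QCR}}
\newcommand{\bqcr}{\overline{\sf QCR}}
\newcommand{\bPr}{\overline{\rm Pr}}
\newcommand{\Test}{{\rm Test}(\X)}
\newcommand{\TestV}{{\rm TestV}(\X)}
\newcommand{\QC}{\mathcal{QC}(T\X)}
\newcommand{\HC}{H^{1,2}_C(T\X)}
\newcommand{\LC}{L^0_\Cap(T\X)}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
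\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Quasi-continuous vector fields on $\sf RCD$ spaces via coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Debin, Gigli and Pasqualetto proved that every vector field in $H^{1,2}_C$ on an
$\RCD(K,\infty)$ space has a unique quasi-continuous representative. We give a
short proof in which this representative is defined by an explicit formula. The
same formula yields the capacitary tangent module, as a space of
$\ell^\infty$-valued maps.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In the calculus of \cite{Gigli14}, a vector field on an $\RCD(K,\infty)$ space
$(\X,\sfd,\mm)$ is an element of an abstract module $L^0_\mm(T\X)$, which does
not see $\mm$-negligible sets. Debin, Gigli and Pasqualetto \cite{DGP} introduced
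a finer module $\LC$, which only neglects sets of zero capacity. Their main
result \cite[Theorem 2.14]{DGP} says that each $v\in\HC$ has exactly one
quasi-continuous representative in $\LC$, that this depends linearly on $v$, and
that its pointwise norm is the quasi-continuous representative of $|v|$. The
theorem is used for Gauss--Green formulas \cite{BPS} and in the study of the
Ricci tensor \cite{BG}.

The proof in \cite{DGP} first builds the module, by taking a quotient of a set of
formal sums, completing it, and extending norm and multiplication to the
completion. The representative is then found there as a limit, with the help of a
second distance that describes quasi-uniform convergence. The later accounts
known to us quote this proof. The module also fits into the general existence
theory of \cite{LP}, which is developed in the language of Riesz spaces.

Our purpose is to show that one can write the representative down \emph{before}
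having a module in which to put it. In $\R^d$ one would take quasi-continuous
representatives of the coordinates of $v$. On $\X$ there may be no regular frame,
but a redundant family of coordinates does the job, provided that it is measured
in the supremum norm. Let $D$ be a countable dense set of regular vector fields,
write $u^*$ for the quasi-continuous representative of a function $u$, and put
\[
Jv(x):=\bigg(\frac{\la v,w\ra^*(x)}{|w|^*(x)}\bigg)_{w\in D}\in\ell^\infty(D).
\]
The argument runs as follows:
\begin{itemize}
\item[i)] The map $J$ is linear by its very form, and the triangle inequality,
together with \v{C}eby\v{s}\"ev's inequality for the capacity, gives
$|Jv|=|v|^*$ (Proposition \ref{prop:J}).
\item[ii)] The values at $x$ of countably many $J(\nabla f)$ span a closed
subspace $T_x\subset\ell^\infty(D)$, and $\LC$ is the space of sections of
$x\mapsto T_x$. Its operations are the pointwise ones. A single extension
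argument gives both its uniqueness and its projection onto $L^0_\mm(T\X)$
(Theorem \ref{thm:module}).
\item[iii)] The required representative is $Jv$ (Theorem \ref{thm:main}).
\end{itemize}
Thus we need no formal sums, no abstract completion, no extension of the
operations and no second distance. Of the metric theory of $L^0(\Cap)$ there
remains only Lemma \ref{lem:egorov}. No result of \cite{DGP} is assumed.

\bigskip

Several ingredients are not ours. The definitions and the statements of the two
theorems come from \cite{DGP}; for one axiom that has to be omitted, see Example
\ref{ex:1d}. Lemmas \ref{lem:egorov} and \ref{lem:scalar} are classical potential
theory \cite{BH}. Lemma \ref{lem:kato} is the integrated form of
\cite[Lemma 2.5]{DGP}, and the uniqueness of the representative is obtained as in
\cite[Proposition 2.13]{DGP}. Defining a morphism first on simple fields is the
standard device of \cite{Gigli14,DGP}. The embedding of a separable space in
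$\ell^\infty$ goes back to Fr\'echet and Banach. Fibres defined almost everywhere
with respect to a \emph{measure} were constructed in \cite{Eberle} for diffusion
operators and in \cite{DLP} for separable normed modules; the latter paper, which
embeds the fibres in one Banach space, is the closest to our construction. What
we add is the observation that the coordinates above can be refined one at a time
without losing the norm, and that this proves the theorem.

\section{Preliminaries}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,\infty)$ space, $K\in\R$, and
$\|f\|^2:=\int|f|^2+|Df|^2\,\d\mm$ for $f\in W^{1,2}(\X)$. We use the chain rule,
the inequality $\|f\vee g\|^2\le\|f\|^2+\|g\|^2$, the lower semicontinuity of
$\|\cdot\|$ in $L^2(\mm)$, and the density of continuous functions in
$W^{1,2}(\X)$; see \cite{AGS,Gigli14}.

\subsection{Capacity and quasi-continuous functions}

For $E\subset\X$, let $\Cap(E)$ be the infimum of $\|f\|^2$ over the functions
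that are \emph{admissible} for $E$, that is, $f\ge1$ $\mm$-a.e.\ on an open set
containing $E$. It is classical \cite[Chapter I]{BH} that $\Cap$ is a submodular
outer measure, finite on bounded sets, with $\mm\le\Cap$ on Borel sets. We write
\emph{q.e.}\ for `outside a set of zero capacity'; such a set can always be
enlarged to a Borel one. The ring of real Borel functions modulo q.e.\ equality
is $L^0(\Cap)$. A function is \emph{quasi-continuous} if there are sets of
arbitrarily small capacity, which may be taken open, on whose complements it
restricts to a continuous function.

Fix increasing open sets $A_k$ of finite capacity such that each bounded set lies
in one of them. For objects $\xi,\eta$ having a pointwise norm, such as maps into
a Banach space, the distance of \cite{DGP} is
\begin{equation}\label{eq:dist}
\sum_{k\in\N}\frac{1}{2^k(\Cap(A_k)\vee1)}
\int_0^1\Cap\big(A_k\cap\{|\xi-\eta|>t\}\big)\,\d t.
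\end{equation}
Its triangle inequality is Choquet's subadditivity theorem
\cite[Chapter 6]{Denneberg}, but only its convergent and Cauchy sequences will
matter. If $c(t)$ is the integrand and $0<\eps<1$, then the integral lies between
$\eps\,c(\eps)$ and $\eps\,\Cap(A_k)+c(\eps)$. So convergence for \eqref{eq:dist}
is \emph{convergence in capacity}:
\[
\Cap\big(A_k\cap\{|\xi_n-\xi|>\eps\}\big)\to0
\quad\text{ for all }k\in\N,\ \eps>0,
\]
and likewise for the Cauchy property. Limits are unique q.e.

\begin{lemma}\label{lem:egorov}
Let $(\xi_n)_n$ be maps from $\X$ to a Banach space which are Cauchy in capacity.
Then they converge to some map $\xi$ in capacity and, along a subsequence, q.e.
If the $\xi_n$ are quasi-continuous functions, so is $\xi$.
\end{lemma}
\begin{proof}
It suffices to treat a subsequence, so we may assume that
$E_n:=A_n\cap\{|\xi_{n+1}-\xi_n|>2^{-n}\}$ has capacity at most $2^{-n}$. Then
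$G_n:=\bigcup_{j\ge n}E_j$ has capacity at most $2^{1-n}$. Outside
$\bigcap_nG_n$ the sequence has a pointwise limit $\xi$, and
$|\xi-\xi_n|\le2^{1-n}$ on $A_n\setminus G_n$. This gives convergence in capacity,
as well as locally uniform convergence on each $\X\setminus G_N$. For the last
claim, add to $G_N$ a set of capacity less than $2^{-N}$ off which all the
$\xi_n$ are continuous.
\end{proof}

\begin{lemma}[Quasi-continuous representatives of functions]\label{lem:scalar}
An inequality between quasi-continuous functions that holds $\mm$-a.e.\ holds
q.e. Each $u\in W^{1,2}(\X)$ has a q.e.\ unique quasi-continuous Borel
representative $u^*=\qcr(u)$, and
\begin{equation}\label{eq:cheb}
\Cap\big(\{|u^*|>\lambda\}\big)\le\lambda^{-2}\|u\|^2
\quad\text{ for all }\lambda>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $h$ be quasi-continuous, with $\mm$-class in $W^{1,2}(\X)$. Given $\eps>0$,
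take an open set $U$ off which $h$ is continuous and which has an admissible $f$
with $\|f\|^2<\eps$. The set $U\cup\{|h|>\lambda\}$ is open and
$f\vee(|h|/\lambda)$ is admissible for it. Letting $\eps\downarrow0$ we get
$\Cap(\{|h|>\lambda\})\le\lambda^{-2}\|h\|^2$, which is \eqref{eq:cheb}. Taking
$h=(h_1-h_2)^+$, where $h_1\le h_2$ $\mm$-a.e., we get the first claim and hence
uniqueness. Finally, continuous functions converging to $u$ in $W^{1,2}(\X)$ are
Cauchy in capacity by the same estimate, and Lemma \ref{lem:egorov} provides
$u^*$.
\end{proof}

\subsection{Normed modules}

\begin{definition}\label{def:module}
An \emph{$L^0(\Cap)$-module} is a module $\mathscr N$ over the ring $L^0(\Cap)$,
with a map $|\cdot|:\mathscr N\to L^0(\Cap)$ that vanishes only at $0$ and
satisfies
\[
|\xi|\ge0,\qquad|\xi+\eta|\le|\xi|+|\eta|,\qquad|g\xi|=|g||\xi|\qquad\text{q.e.},
\]
such that $\mathscr N$ is complete for \eqref{eq:dist}. An \emph{isomorphism} is
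an $L^0(\Cap)$-linear bijection preserving $|\cdot|$.
\end{definition}

The $L^0(\mm)$-modules of \cite{Gigli14} are defined in the same way with $\mm$
in place of $\Cap$. The ring $L^0(\Cap)$ acts on them by passing to
$\mm$-classes. In a module of either kind, given a Borel partition $(E_n)_n$ of
$\X$ and elements $\xi_n$, the symbol $\sum_n\chi_{E_n}\xi_n$ denotes the unique
$\xi$ with $\chi_{E_n}\xi=\chi_{E_n}\xi_n$ for all $n$. It exists: if
$h:=2^n(1+|\xi_n|)$ on $E_n$, then the series with terms $h^{-1}\chi_{E_n}\xi_n$
converges, and $\xi$ is $h$ times its sum.

\subsection{Sobolev vector fields}

Let $\Test$ be the space of bounded $f\in D(\Delta)$ with $|Df|\in L^\infty(\mm)$
and $\Delta f\in W^{1,2}(\X)$. Let $\TestV$ be the linear span of the fields
$g\nabla f$ with $f,g\in\Test$, and let $V$ be the span of $\TestV$ and of the
fields $\nabla f$, $f\in\Test$. We need two facts from second order calculus.
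\begin{itemize}
\item[a)] The space $W^{1,2}_C(T\X)$, normed by
$\|v\|_C^2:=\int|v|^2+|\nabla v|_{\sf HS}^2\,\d\mm$, is a separable Hilbert space
containing $V$; see \cite[Theorem 3.4.2]{Gigli14}.
\item[b)] If $v\in V$, then $|v|^2\in W^{1,2}(\X)$ and
$\big|D|v|^2\big|\le2|v||\nabla v|_{\sf HS}$ $\mm$-a.e. This is the product rule
for regular fields; see \cite{Savare} and
\cite[Section 3.3 and Proposition 3.4.6]{Gigli14}.
\end{itemize}
By definition, $\HC$ is the closure of $\TestV$ in $W^{1,2}_C(T\X)$. We call $W$
the closure of $V$, so that $W$ contains both $\HC$ and the gradients of test
functions.

\begin{lemma}\label{lem:kato}
If $v\in W$, then $|v|\in W^{1,2}(\X)$ and $\big\||v|\big\|\le\|v\|_C$. In
particular,
\begin{equation}\label{eq:weak}
\Cap\big(\{|v|^*>\lambda\}\big)\le\lambda^{-2}\|v\|_C^2
\quad\text{ for all }\lambda>0.
\end{equation}
\end{lemma}
\begin{proof}
Take $v_n\in V$ converging to $v$, and set $u_n:=\varphi_n(|v_n|)$ with
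$\varphi_n(t):=\sqrt{t^2+n^{-2}}-n^{-1}$. Then $0\le u_n\le|v_n|$, while b) and
the chain rule give $|Du_n|\le|\nabla v_n|_{\sf HS}$. Hence $\|u_n\|\le\|v_n\|_C$.
The $\varphi_n$ are $1$-Lipschitz and increase to the identity on $[0,\infty)$, so
$u_n\to|v|$ in $L^2(\mm)$. Lower semicontinuity and \eqref{eq:cheb} conclude the
proof.
\end{proof}

\section{Main result}

\subsection{Coordinates of a Sobolev vector field}

For $v,w\in W$, the function
\[
\la v,w\ra^*:=\tfrac14\big((|v+w|^*)^2-(|v-w|^*)^2\big)
\]
is a quasi-continuous representative of $\la v,w\ra$. Fix a countable set
$D\subset V$ that is dense in $W$. For $v\in W$ define the Borel functions
\begin{equation}\label{eq:J}
J_wv:=\frac{\la v,w\ra^*}{|w|^*}\quad(w\in D),\qquad Jv:=(J_wv)_{w\in D},
\qquad|Jv|:=\sup_{w\in D}|J_wv|,
\end{equation}
with $J_wv:=0$ on $\{|w|^*=0\}$.

\begin{proposition}\label{prop:J}
For $v,v'\in W$, $a\in\R$ and $f,g\in\Test$, the following identities hold q.e.:
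\begin{itemize}
\item[i)] $J(v+av')=Jv+aJv'$ and $J(g\nabla f)=g^*J(\nabla f)$;
\item[ii)] $|Jv|=|v|^*$;
\item[iii)] $\inf_{w\in D}|Jv-Jw|=0$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:scalar}, the $\mm$-a.e.\ rules for norms and scalar products
hold q.e.\ for the starred functions. As $D$ is countable, this gives i) and, by
the Cauchy--Schwarz inequality, $|Jv|\le|v|^*$. For $w\in D$ we also have
$|Jw|\ge J_ww=|w|^*$. Therefore, q.e.\ and for all $w\in D$,
\[
|v|^*\ \ge\ |Jv|\ \ge\ |Jw|-|J(v-w)|\ \ge\ |w|^*-|v-w|^*\ \ge\ |v|^*-2|v-w|^*.
\]
So ii) and iii) both follow once we know that $\delta:=\inf_{w\in D}|v-w|^*$
vanishes q.e. This holds because, by \eqref{eq:weak} and the density of $D$,
\[
\Cap\big(\{\delta>\lambda\}\big)\le\lambda^{-2}\inf_{w\in D}\|v-w\|_C^2=0
\quad\text{ for all }\lambda>0.\qedhere
\]
\end{proof}

After setting it to zero on a Borel set of zero capacity, we regard $Jv$ as a map
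$\X\to\ell^\infty(D)$.

\subsection{The capacitary tangent module}

\begin{theorem}[Tangent module and projection]\label{thm:module}
There are an $L^0(\Cap)$-module $\LC$ and a linear map $\bar\nabla:\Test\to\LC$
such that:
\begin{itemize}
\item[i)] $|\bar\nabla f|=|Df|^*$ q.e.\ for all $f\in\Test$;
\item[ii)] the \emph{simple fields} $\sum_n\chi_{E_n}\bar\nabla h_n$, where
$(E_n)_n$ is a Borel partition and $h_n\in\Test$, are dense.
\end{itemize}
Any other such couple is related to this one by a unique isomorphism intertwining
the gradients. Moreover, there is a unique continuous $L^0(\Cap)$-linear map
$\bPr:\LC\to L^0_\mm(T\X)$ with $\bPr\circ\bar\nabla=\nabla$, and it satisfies
$|\bPr\,\xi|=|\xi|$ $\mm$-a.e.
\end{theorem}
\begin{proof}
\textsc{Existence.} Put $\bar\nabla f:=J(\nabla f)$. Choose a countable
$\Q$-vector space $\{f_k\}_k\subset\Test$ such that every $w\in D$ is a linear
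combination of fields $\nabla f_k$ and $g\nabla f_k$, $g\in\Test$. Define
\[
T_x:=\text{the closed linear span of }\{\bar\nabla f_k(x)\}_k
\text{ in }\ell^\infty(D).
\]
Let $\LC$ consist of the maps $\xi:\X\to\ell^\infty(D)$ with Borel coordinates and
with $\xi(x)\in T_x$ q.e., modulo q.e.\ equality. With pointwise operations and
the supremum norm, the algebraic axioms of Definition \ref{def:module} hold at
each point. Completeness follows from Lemma \ref{lem:egorov}, because each $T_x$
is closed.

By Proposition \ref{prop:J} i), $Jw(x)\in T_x$ q.e.\ for $w\in D$. By item iii) of
that proposition the same is then true for all elements of $W$. Thus
\begin{equation}\label{eq:into}
J:W\to\LC\quad\text{ is linear, and }|Jv|=|v|^*.
\end{equation}
In particular $\bar\nabla$ takes values in $\LC$ and satisfies i).

For q.e.\ $x$ the set $\{\bar\nabla f_k(x)\}_k$ is a $\Q$-vector space, hence is
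dense in $T_x$. Given $\xi\in\LC$ and $\eps>0$, let $E_k$ be the Borel set where
$k$ is the first index with $|\xi-\bar\nabla f_k|<\eps$. These sets cover $\X$ up
to a set of zero capacity, which we add to the first of them. Then
$|\xi-\sum_k\chi_{E_k}\bar\nabla f_k|<\eps$ q.e., proving ii).

\smallskip
\noindent\textsc{Extension.} Let $\mathscr N$ be an $L^0(\Cap)$-module or an
$L^0(\mm)$-module; in this step, identities are meant q.e.\ or $\mm$-a.e.\
accordingly. Let $L:\Test\to\mathscr N$ be linear with $|Lf|=|Df|^*$. We claim
that there is a unique continuous $L^0(\Cap)$-linear $\Phi:\LC\to\mathscr N$ with
$\Phi\circ\bar\nabla=L$, and that $|\Phi\xi|=|\xi|$.

On a simple field $s=\sum_n\chi_{E_n}\bar\nabla h_n$ the only possible value is
$\Phi s:=\sum_n\chi_{E_n}Lh_n$, whence uniqueness. If $s'$ is given by the data
$(E'_j,h'_j)_j$, then
\[
|\Phi s-\Phi s'|=|D(h_n-h'_j)|^*=|s-s'|\quad\text{ on }E_n\cap E'_j.
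\]
So $\Phi$ is well defined on simple fields, is $\R$-linear and preserves the
pointwise norm. By ii), the completeness of $\mathscr N$ and $\mm\le\Cap$, it
extends to a continuous map on $\LC$ with the same properties. Finally, for
$g\in L^0(\Cap)$ and $c\in\Q$,
\[
|\Phi(g\xi)-g\,\Phi\xi|=\big|\Phi\big((g-c)\xi\big)-(g-c)\Phi\xi\big|
\le2|g-c||\xi|,
\]
and the pointwise infimum over $c$ gives $\Phi(g\xi)=g\,\Phi\xi$.

\smallskip
\noindent\textsc{Uniqueness and projection.} Apply the claim to another couple
satisfying i) and ii). The map $\Phi$ is an isometry whose image is closed and
contains the simple fields, so it is the required isomorphism. Apply the claim to
$(L^0_\mm(T\X),\nabla)$ to obtain $\bPr$.
\end{proof}

\subsection{The quasi-continuous representative}

\begin{definition}[\cite{DGP}]
The space $\QC$ of \emph{quasi-continuous vector fields} is the closure in $\LC$
of the set ${\rm Test\bar V}(\X)$ of finite sums $\sum_ig_i^*\,\bar\nabla h_i$
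with $g_i,h_i\in\Test$.
\end{definition}

The isomorphisms in Theorem \ref{thm:module} respect $\QC$ and $\bPr$, so we may
work in the model just constructed.

\begin{theorem}[Quasi-continuous representatives of vector fields]\label{thm:main}
On any $\RCD(K,\infty)$ space there is exactly one map $\bqcr:\HC\to\QC$ such that
$\bPr(\bqcr(v))=v$ for all $v\in\HC$. It is linear and continuous, and
$|\bqcr(v)|=\qcr(|v|)$ q.e. In the above model, $\bqcr(v)=Jv$.
\end{theorem}
\begin{proof}
\textsc{Existence.} By \eqref{eq:into} the map $J$ is linear and has the stated
pointwise norm, so it is continuous by \eqref{eq:weak}. By Proposition
\ref{prop:J} i) it sends $\sum_ig_i\nabla h_i$ to $\sum_ig_i^*\bar\nabla h_i$.
Hence $J(\TestV)={\rm Test\bar V}(\X)$, and $\bPr\circ J$ is the identity on
$\TestV$. By continuity, $Jv\in\QC$ and $\bPr(Jv)=v$ for all $v\in\HC$.

\smallskip
\noindent\textsc{Uniqueness.} Suppose that $\xi\in\QC$ and $\bPr\,\xi=v\in\HC$.
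Choose $v_n\in\TestV$ with $Jv_n\to\xi$. The functions $|Jv_n-Jv|=|v_n-v|^*$ are
quasi-continuous and converge in capacity to $|\xi-Jv|$, which is therefore
quasi-continuous by Lemma \ref{lem:egorov}. It agrees $\mm$-a.e.\ with
$|\bPr(\xi-Jv)|=0$, so it vanishes q.e.\ by Lemma \ref{lem:scalar}.
\end{proof}

\begin{remark}{\rm
By Lemma \ref{lem:scalar}, for q.e.\ $x$ the parallelogram identity holds for all
pairs of vectors $\bar\nabla f_k(x)$. Hence q.e.\ fibre $T_x$ is a Hilbert space.
In particular $\LC$ is a Hilbert module, which is \cite[Proposition 2.8]{DGP}.
\fr}\end{remark}

We end with an example that accounts for the form of Definition \ref{def:module}.

\begin{example}[The unit interval]\label{ex:1d}{\rm
In \cite[Definition 2.1]{DGP} a module is also required to be a topological
vector space. This cannot be kept literally, whatever construction is used. On
$\X=[0,1]$ every nonempty set has capacity at least some $c>0$, by the Sobolev
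embedding. Take the test function $f(x):=\cos(\pi x)$, and let
$g(x):=(\pi x\sin(\pi x))^{-1}$ on $(0,1)$ and $g:=0$ at the endpoints. In any
module satisfying Theorem \ref{thm:module} i), the field $\xi:=g\bar\nabla f$ has
$|\xi|(x)=1/x$ on $(0,1)$. Then $\Cap(\{|\xi/n|>1\})\ge c$ for all $n$, so $\xi/n$
does not tend to $0$.

Nothing is lost by omitting the requirement. Our uniqueness statement covers the
larger class of modules, so any couple that meets the definition of \cite{DGP}
and satisfies i), ii) is isomorphic to ours, and Theorem \ref{thm:main} applies
to it.
\fr}\end{example}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Density of Lipschitz
functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat.
Iberoam. 29 (2013), 969--996.

\bibitem{BH} N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis on
Wiener space}, de Gruyter, 1991.

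\bibitem{BG} C.~Brena and N.~Gigli, \emph{Fine representation of Hessian of convex
functions and Ricci tensor on RCD spaces}, arXiv:2310.07536.

\bibitem{BPS} E.~Bru\`e, E.~Pasqualetto and D.~Semola, \emph{Rectifiability of the
reduced boundary for sets of finite perimeter over ${\rm RCD}(K,N)$ spaces},
arXiv:1909.00381.

\bibitem{DGP} C.~Debin, N.~Gigli and E.~Pasqualetto, \emph{Quasi-continuous vector
fields on RCD spaces}, Potential Anal. 54 (2021); arXiv:1903.04302.

\bibitem{Denneberg} D.~Denneberg, \emph{Non-additive measure and integral},
Kluwer, 1994.

\bibitem{DLP} S.~Di Marino, D.~Lu\v{c}i\'c and E.~Pasqualetto,
\emph{Representation theorems for normed modules}, arXiv:2109.03509.

\bibitem{Eberle} A.~Eberle, \emph{Uniqueness and non-uniqueness of semigroups
generated by singular diffusion operators}, Lecture Notes in Math. 1718, Springer,
1999.

\bibitem{Gigli14} N.~Gigli, \emph{Nonsmooth differential geometry -- an approach
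tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math.
Soc. 251 (2018), no.~1196; arXiv:1407.0809.

\bibitem{LP} D.~Lu\v{c}i\'c and E.~Pasqualetto, \emph{An axiomatic theory of
normed modules via Riesz spaces}, arXiv:2306.12238.

\bibitem{Savare} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery
condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$
metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\end{thebibliography}
\end{document}
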